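\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Remark}[Teo]{Remark}
\newtheorem{EG}[Teo]{Example}
\numberwithin{equation}{section}

\begin{document}
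\title{Stable limits of Weierstrass fibrations with marked section, without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Inchiostro's theorems on the KSBA compactification of the moduli of Weierstrass fibrations $(X,sS+\sum a_iF_i)$: the description of the boundary, the extension of the fibration, its equidimensionality for small $s$, and wall-crossing. For every weight $s$, the stable limit is read off from a closed formula for the Zariski decomposition of the log canonical divisor of one Weierstrass model. We run no minimal model program on a threefold.
\end{abstract}
\maketitle

\section{Introduction}

A Weierstrass fibration $X\to C$ is a family of cubics $y^2=x^3+Ax+B$ over a curve, with a section $S$ at infinity. Weighting the section and some fibers gives a pair $(X,sS+\sum a_iF_i)$, and the theory of Koll\'ar, Shepherd-Barron and Alexeev compactifies the moduli of those pairs that are stable. That theory does not say which surfaces are added, nor whether they are still fibered. These questions were answered by La Nave \cite{LN} and Ascher--Bejleri \cite{AB} for $s=1$, and by Inchiostro \cite{Inc} for every $s$. We give a short proof of Inchiostro's results.

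Fix a family of minimal Weierstrass fibrations with $n$ distinct marked fibers, over a normal variety $V$. A rational vector $I=(s,\vec a)$ with $0<s\le 1$ and $0\le a_i\le1$ is \emph{admissible} if the general member $(X,sS+\vec aF)$ is stable. Here $\vec aF=\sum a_iF_i$, and fibers of weight zero are forgotten. Let $\cW_I$ be the normalized closure of the image of $V$ in the moduli stack of stable pairs, and let $\sX_I\to\cW_I$ be the universal surface. The surfaces named in the next statement are defined in Subsection \ref{sub:elliptic}.

\begin{Teo}[{\cite[Theorem 1.1]{Inc}}]\label{T1}
The stack $\cW_I$ is proper and Deligne--Mumford, and a dense open substack $\cW_I^\circ$ parametrizes stable Weierstrass fibrations. There are a flat family of nodal curves $\sC_I\to\cW_I$ and a morphism $h\colon\sX_I\to\sC_I$, which over $\cW_I^\circ$ is the Weierstrass fibration. For each pair $(X,sS+\vec aF)$ parametrized by $\cW_I$, the induced morphism $h\colon X\to C$ has the following properties.
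\begin{enumerate}
\item It maps $S$ isomorphically onto $C$.
\item $X$ is glued from elliptic surfaces, on which $h$ is the fibration, and pseudoelliptic surfaces, which $h$ maps to points.
\item The gluing curves are the twisted fibers and pseudofibers, and the twisted components of all the intermediate fibers and pseudofibers.
\end{enumerate}
\end{Teo}

The pseudoelliptic surfaces disappear when the section is light. Our proof gives a bound on $s$ that does not depend on the family.

\begin{Teo}[{cf.\ \cite[Theorem 1.2]{Inc}}]\label{T2}
Let $d$ be a positive multiple of $12$ with $da_i\in\ZZ$ for all $i$. If $s<1/(d+1)$, then every fiber of $\sX_I\to\sC_I$ is an irreducible, possibly non-reduced, curve.
\end{Teo}

The stacks for different weights are related as Hassett's spaces of weighted curves \cite{Has} are.

\begin{Teo}[{\cite[Theorem 1.3]{Inc}}]\label{T3}
Let $I$ and $I'$ be admissible.
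\begin{enumerate}
\item If $I'\le I$ entry by entry, there is a morphism $R_{I,I'}\colon\cW_I\to\cW_{I'}$ which on $\cW_I^\circ$ is the change of weights.
\item Finitely many hyperplanes, listed in Definition \ref{def:chamber}, divide the admissible vectors into chambers. If $I$ and $I'$ lie in the same chamber, then $\cW_I\cong\cW_{I'}$.
\end{enumerate}
\end{Teo}

The proof in \cite{Inc} starts from a limit given by twisted stable maps and runs a threefold MMP. It needs the fact, from the appendix to \cite{AB}, that every flip in this MMP is the toric flip of La Nave. It then follows intersection numbers through each step to obtain the chambers, and uses a vanishing theorem to cross the walls. Parts of this have since been replaced. Inchiostro and Zhao \cite{IZ} treat $s\ll1$ without La Nave's flip. They use \cite{ISZ}, which takes a limit of quasimaps and lifts an MMP of the base to the threefold. Theorem \ref{T3} is now a case of the general wall-crossing theorems of \cite{ABIP} and \cite{MZ}, which rest on the MMP in families. These later arguments do not describe the boundary for arbitrary $s$.

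Our argument treats all weights at once. Given a one parameter degeneration, we extend the Weierstrass equation over a Hassett limit $C$ of the base curve, and obtain a threefold $f\colon Y\to C$ with fundamental divisor $L$. Sorting sections by their order of pole along $S$ splits the log canonical ring of $Y$ into spaces of sections of multiples of the divisors
\[
K_C+\textstyle\sum a_ip_i+(1-t)L,\qquad 0\le t\le s,
\]
on the \emph{surface} $C$. Their fixed parts are piecewise linear in $t$, with slope $E_j$ on an interval of length $\delta_j$. We show that the fixed part of $K_Y+sS+\vec aF$ is
\[
\sum\nolimits_j\delta_j\min(S,f^*E_j),
\]
the minima being taken on a blow-up of $Y$, and that what remains is a sum of visibly semiample divisors. The stable limit, its components, the morphism $h$ and the walls are all read off from this sum. Zariski's main theorem then passes from one parameter families to $\cW_I$.

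We use no flips, abundance, Kodaira-type vanishing, moduli of twisted maps or quasimaps, or classification of singular fibers, and no result from \cite{LN,AB,Inc,ISZ,IZ,ABIP,MZ}. From the theory of stable pairs we take the existence of the moduli stack, which is needed to state the theorems. For Theorem \ref{T3}(1) only, we also use the positivity that makes its coarse space projective.

Several ideas come from earlier work. Elliptic surfaces over orbifold nodal curves go back to \cite{AV} and \cite{LN}. The principle that the limit for $s\ll1$ is a Weierstrass model over the log canonical model of the base is in \cite{ISZ} and \cite[Theorem 1.3]{IZ}; see also \cite{ABE,Oda} for K3 surfaces. Subsection \ref{sub:limit} is a direct construction of that model. Computing a Zariski decomposition from a segment of divisors on the base is the method of Cutkosky \cite{Cut} and Nakayama \cite[Chapter IV]{Nak} for split projective bundles. Zariski's main theorem is used to compare moduli stacks already in \cite{Inc}. Our contribution is the formula above and the deduction of the three theorems from it.

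Sections \ref{sec:pairs} and \ref{sec:elliptic} collect background, and Section \ref{sec:moduli} constructs $\cW_I$. Section \ref{sec:deg}, the core of the paper, computes the stable limits. We prove Theorem \ref{T3} in Section \ref{sec:walls}, and Theorems \ref{T1} and \ref{T2} in Section \ref{sec:curve}.

The ground field $k$ is algebraically closed of characteristic zero, and varieties are irreducible.

\section{Background on stable pairs and weighted curves}\label{sec:pairs}

This section states the results we quote and proves three standard lemmas. Throughout, $R$ is the local ring of a smooth curve at a closed point, with uniformizer $\pi$. A \emph{finite extension} of $R$ is a local ring over $R$ on a finite cover of that curve. The subscripts $\eta$ and $k$ denote the generic and the special fiber. A divisor is \emph{horizontal} if none of its components lies in the special fiber. Positivity of divisors is meant over $R$, and minima and maxima of divisors are taken coefficientwise.

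\subsection{Stable pairs}
We follow \cite{KM,Kol}. A projective pair $(X,D)$ is \emph{stable} if it is semi-log canonical and $K_X+D$ is ample.

\begin{Teo}[{\cite[Section 2.1, Theorems 4.1 and 4.8]{Kol}}]\label{kollar}
For fixed weights $I$ and fixed volume, there is a proper Deligne--Mumford stack $\cM_I$ whose objects over a reduced base are the stable families of surface pairs with divisors marked by the weights $I$. If $X$ is normal, flat and projective over $R$ and $D\ge0$ is horizontal, then $(X,D)$ is a stable family if and only if $(X,X_k+D)$ is log canonical (lc) and $K_X+D$ is ample.
\end{Teo}

\begin{Teo}[{\cite[Theorem 7.1]{KP}}]\label{KP}
Let $g\colon(X,D)\to T$ be a stable family over a smooth projective curve, with nonconstant moduli map. Then $\deg g_*\cO_X(m(K_{X/T}+D))>0$ for all sufficiently divisible $m$.
\end{Teo}

A pair has only finitely many markings with given weights, so it does not matter here whether the moduli map remembers the marking.

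\begin{Lemma}\label{lattice}
Let $(X,X_k+D)$ and $(X',X'_k+D')$ be lc pairs, proper and flat over $R$, with $D$ and $D'$ horizontal and with the same generic fiber. If $mD$ is integral, then $H^0(X,m(K_X+D))=H^0(X',m(K_{X'}+D'))$.
\end{Lemma}
\begin{proof}
By log canonicity, a section of $m(K_X+X_k+D)$ has a pole of order at most $m$ along every divisor over $X$, in particular along the components of $X'_k$. So it is a section of $m(K_{X'}+X'_k+D')$. Now use symmetry, and multiply by $\pi^m$.
\end{proof}

Let $U$ be a dense open subset of a variety, or of an integral Deligne--Mumford stack, $T$. An \emph{arc} is a morphism $\spec R\to T$ sending $\eta$ into $U$. Every $k$-point of $T$ is the closed point of an arc.

\begin{Lemma}\label{extend}
Let $T$ be a normal variety, $\cH$ a disjoint union of quasi-projective $T$-schemes, and $\xi\colon U\to\cH$ a section. Suppose that $\xi$ has a limit along every arc, after a finite extension. Suppose also that no fiber of $\cH\to T$ contains a complete curve consisting of such limits. Then $\xi$ extends uniquely to $T$.
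\end{Lemma}
\begin{proof}
Embed the closure $T'$ of $\xi(U)$ as a dense open subset of a variety $\overline T$ projective over $T$. Every $k$-point of $\overline T$ is reached by an arc from $\xi(U)$. So the first hypothesis gives $T'=\overline T$, and the second shows that $T'\to T$ is finite. It is birational, hence an isomorphism.
\end{proof}

By uniqueness, the extensions obtained on the \'etale charts of a normal stack glue.

\subsection{Weighted curves}
A \emph{nodal family} is a flat projective curve $C\to\spec R$ with smooth, geometrically connected generic fiber and nodal special fiber. At a node it has the form $uu'=\pi^e$, so $C$ is normal and $\QQ$-factorial. For a horizontal $\QQ$-divisor $\Theta\ge0$, the pair $(C,C_k+\Theta)$ is lc exactly when $\Theta$ misses the nodes and $\Theta_k$ has coefficients at most $1$. A \emph{leaf} is a smooth rational component meeting the rest of $C_k$ in one point. If $C_k$ is reducible, $K_C$ has degree $-1$ on the leaves and nonnegative degree on the other components.

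\begin{Teo}[{\cite[Sections 3 and 4]{Has}}]\label{hassett}
Suppose that $(C,C_k+\Theta)$ is lc and $K_C+\Theta$ has positive degree on $C_\eta$. Then there is a birational morphism $c\colon C\to C'$ of nodal families such that $(C',C'_k+c_*\Theta)$ is lc and $K_{C'}+c_*\Theta$ is ample. If $K_C+\Theta$ is nef, it equals $c^*(K_{C'}+c_*\Theta)$.
\end{Teo}

\begin{Lemma}[Zariski]\label{zariski}
A horizontal $\QQ$-divisor $\Theta\ge0$ on a nodal family is semiample.
\end{Lemma}
\begin{proof}
We may assume that $\Theta$ is Cartier. As a scheme it is finite over $R$, hence affine. So the maps $H^1(C,(m-1)\Theta)\to H^1(C,m\Theta)$ of finite $R$-modules are surjective, and therefore bijective for $m\gg0$. Then $H^0(C,m\Theta)\to H^0(\cO_\Theta(m\Theta))$ is surjective, and $m\Theta$ has no base points.
\end{proof}

\section{Background on elliptic surfaces}\label{sec:elliptic}

We first record the formulas for Weierstrass models that drive the proof. Then we define the surfaces that appear on the boundary.

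\subsection{Weierstrass models}
Let $T$ be a smooth variety, or a localization of one. Let $L$ be a divisor on $T$, and let $A,B$ be rational functions with $4A^3+27B^2\neq0$ and
\begin{equation}\label{eq:AB}
\dv A+4L\ge0,\qquad \dv B+6L\ge0,
\end{equation}
where $\dv 0=\infty$. The equation $y^2=x^3+Ax+B$ defines a family of irreducible plane cubics $f\colon Y\to T$, the \emph{Weierstrass model}, with a section $S$ in the smooth locus of $f$; see \cite{Mir}. Where $L=\dv\theta$, its affine coordinates are $\theta^2x$ and $\theta^3y$. The cuspidal fibers lie over the common points of the two divisors in \eqref{eq:AB}. The variety $Y$ is locally a hypersurface and is regular in codimension one, so it is normal. When $T$ is a projective curve, $Y$ is a \emph{Weierstrass fibration}; it is \emph{minimal} if its singularities are Du Val.

Put $M=S+f^*L$. The relative form $dx/y$ gives
\begin{equation}\label{eq:K}
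K_Y=f^*(K_T+L).
\end{equation}
For $\nu=0,2,3,4,\dots$ let $b_\nu$ be the monomial $x^i$ or $x^iy$ with a pole of order $\nu$ along $S$. Then $b_\nu$ is a section of $\nu M$ with no zeros on $S$. In particular $M=\dv(x/y)$ near $S$, so $M|_S\sim0$. Locally, the functions $\theta^\nu b_\nu$ with $\nu\le m$ form a basis of $f_*\cO_Y(mS)$. Hence, for every divisor $D$ on $T$,
\begin{equation}\label{eq:split}
H^0(Y,f^*D+mS)=\bigoplus_{0\le\nu\le m,\ \nu\neq1}H^0(T,D-\nu L)\,b_\nu .
\end{equation}

The singularities of $Y$ are measured by the effective $\QQ$-divisors
\begin{equation}\label{eq:Delta}
\Delta=L+\tfrac1{12}\dv(\alpha A^3+\beta B^2),\qquad \alpha,\beta\in k,\quad \alpha A^3+\beta B^2\ne0 .
\end{equation}
The next lemma is a form of the canonical bundle formula; compare \cite{Fuj}.

\begin{Lemma}\label{lc}
Let $\Theta\ge0$ be a $\QQ$-divisor on $T$ and let $0\le s\le1$. Then $(Y,sS+f^*\Theta)$ is lc if and only if $(T,\Theta+\Delta)$ is lc for some $\Delta$ as in \eqref{eq:Delta}, or equivalently for a general one.
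\end{Lemma}
\begin{proof}
Adjoin $A^{1/4}$ and $B^{1/6}$ to the function field and resolve. We get a proper, generically finite $\rho\colon T'\to T$, with $T'$ smooth, on which these two functions generate an invertible fractional ideal $\cO_{T'}(L')$. The Weierstrass model $f'\colon Y'\to T'$ of $(L',A,B)$ has no cuspidal fibers. Define $\Theta'$ by
\[
K_{T'}+L'+\Theta'=\rho^*(K_T+L+\Theta).
\]
After further blow-ups, $\Theta'$ and the discriminant of $f'$ are supported on a reduced simple normal crossing divisor $\Sigma$. We show that each condition is equivalent to $\Theta'\le\Sigma$. We use that log canonicity is invariant under crepant, proper, generically finite pull-back \cite[Proposition 5.20]{KM}.

First, $\rho^*(K_T+\Theta+\Delta)=K_{T'}+\Theta'+\Delta'$, where $\Delta'\ge0$ is given by \eqref{eq:Delta} on $T'$. So log canonicity for one $\Delta$ forces $\Theta'\le\Sigma$. The divisors $12\Delta'$ have no common point, so by Bertini's theorem the converse holds for general $\Delta$.

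Second, by \eqref{eq:K} the pairs $(Y,f^*\Theta)$ and $(Y',f'^*\Theta')$ have the same crepant pull-back to a resolution of $Y'\dashrightarrow Y$. \'Etale locally, $f'$ is either smooth or given by $vv'=(\text{a monomial in the equations of }\Sigma)$. So $(Y',f'^*\Sigma)$ is locally a toric variety with part of its boundary, and it is lc. Thus $(Y,f^*\Theta)$ is lc if and only if $\Theta'\le\Sigma$.

Finally, near $S$ the pair $(Y,S)$ is \'etale locally $T\times(\mathbb A^1,0)$, so adding $sS$ changes nothing.
\end{proof}

\subsection{Elliptic and pseudoelliptic surfaces}\label{sub:elliptic}
Let $\cG$ be a smooth proper orbifold curve with coarse space $G$, and let $Q\subset G$ be a finite set containing the orbifold points. Consider a family of Weierstrass cubics over $\cG$ that are smooth or nodal over the generic point and over $Q$. Let $Y_G\to G$ be its coarse space. The reduced fibers over $Q$ are the \emph{twisted fibers}.

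Over $q\in Q$ and near the section, $Y_G$ is \'etale locally $\mathbb A^2_{w,z}/\bmu_e$, where $u=w^e$ is a parameter on $G$ and $S=\{z=0\}$. Let $\ell>0$ be such that $e\ell\in\ZZ$ and $\zeta=z/w^{e\ell}$ is invariant. The \emph{blow-up of slope $\ell$} is the quotient by $\bmu_e$ of the blow-up of the ideal $(z,w^{e\ell})$. It is normal along its irreducible exceptional curve $\Lambda_q$. The new fiber over $q$ is an \emph{intermediate fiber}. It consists of the \emph{intermediate component} $\Lambda_q$ and the strict transform of the old fiber, the \emph{twisted component}. These meet in one point.

Along the rest of $\Lambda_q$ the surface is smooth, with coordinates $(u,\zeta)$. There $\Lambda_q=\{u=0\}$, and the strict transform of $S$ is $\widetilde S=\{\zeta=0\}$. Hence $S$ pulls back to $\widetilde S+\ell\Lambda_q$, and
\begin{equation}\label{eq:Lambda}
\widetilde S\cdot\Lambda_q=1,\qquad \ell\,\Lambda_q^2=-1 .
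\end{equation}

\begin{Def}
An \emph{elliptic surface} is obtained from some $Y_G$ by such blow-ups over a subset of $Q$. A \emph{pseudoelliptic surface} is obtained from an elliptic surface by contracting the section, and its \emph{pseudofibers} are the images of the fibers.
\end{Def}

As in \cite{Inc}, the general fiber may be nodal. In that case the surface has a double curve of its own, swept out by the nodes.

\begin{Remark}
In \cite{Inc}, cuspidal fibers are produced from intermediate ones by contracting the twisted component. Ours arise in the same way. Trivialize $L$ near a cuspidal fiber $u=0$, and let $\ell=\min(\frac14\ord_uA,\frac16\ord_uB)$. The coordinates $x'=x/u^{2\ell}$ and $y'=y/u^{3\ell}$ define a model with a twisted fiber. Since $x/y=(x'/y')/u^{\ell}$, its blow-up of slope $\ell$ maps to the original surface, and this map contracts the twisted component to the cusp.
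\end{Remark}

\section{Construction of the moduli space}\label{sec:moduli}

Let $I$ be admissible. Our family defines a morphism from a dense open subset of $V$ to $\cM_I$, the marked divisors being $S$ and the $F_i$ with $a_i>0$.

\begin{Def}
The stack $\cW_I$ is the normalization of the closure of the image of this morphism. Its \emph{interior} $\cW_I^\circ$ is the dense open substack over which the surface has only Du Val singularities and the marked fibers are disjoint.
\end{Def}

Since $\cW_I\to\cM_I$ is finite and representable, $\cW_I$ is a proper Deligne--Mumford stack. The stack of \cite{Inc} is defined in the same way from one particular normal parameter scheme of finite type, and one recovers its connected components by letting $V$ run over the components of that scheme. There the fibers are labelled by auxiliary sections; in $\cM_I$ the labels are built in.

By Chevalley's theorem, all the geometric points of some dense open substack $U\subset\cW_I^\circ$ come from $V$. Let $X\to C$ be such a fibration, with $F_i$ the fiber over $p_i$. By \eqref{eq:K} and $M|_S\sim0$,
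\begin{equation}\label{eq:deg}
\deg\bigl(K_C+\vec ap+(1-s)L\bigr)=(K_X+sS+\vec aF)\cdot S>0 .
\end{equation}
As $\deg L\ge0$, the fibration is the ample model of $K_X+\vec aF=f^*(K_C+\vec ap+L)$. So it is determined by the marked surface. After shrinking $U$, the universal family over $U$ is therefore a family of Weierstrass fibrations with marked fibers. Arcs will always refer to such a $U$, which we shrink when convenient.

\section{One parameter degenerations}\label{sec:deg}

In this section we compute the stable limit of a stable Weierstrass fibration $(X_\eta,sS+\vec aF)\to C_\eta$ over the generic point of $\spec R$. It is given by data $(L_\eta,A,B)$ and points $p_i$. We keep the names $S$, $F_i$ and $p_i$ for their closures in any model.

\subsection{The Weierstrass limit}\label{sub:limit}

\begin{Prop}\label{base}
After a finite extension of $R$, there are a nodal family $C$ extending $C_\eta$, a Weil divisor $L$ on $C$ extending $L_\eta$ and satisfying \eqref{eq:AB}, and a horizontal $\Delta$ of the form \eqref{eq:Delta}, such that $(C,C_k+\vec ap+\Delta)$ is lc and $K_C+\vec ap+\Delta$ is ample.
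\end{Prop}
\begin{proof}
Consider the finite subset of $C_\eta$ formed by the $p_i$ and the points under the cuspidal fibers. By semistable reduction, there is a nodal family $C'$ on which these points extend to disjoint sections in the smooth locus, and on which $\psi=[A^3:B^2]$ is a morphism to $\mathbb P^1$. Put $\Omega=\min(3\dv A,2\dv B)$. After adjoining $\pi^{1/12}$, the vertical coefficients of $\Omega$ are divisible by $12$. Extend $L_\eta$ to the Weil divisor $L'$ for which $12L'+\Omega$ is horizontal. Then \eqref{eq:AB} holds, and the divisors \eqref{eq:Delta} satisfy
\[
12\Delta'=(12L'+\Omega)+\psi^*(\text{a point}).
\]
The first summand is supported on our sections. For a general point, the second misses these sections and the nodes, and is transverse to $C'_k$. By Lemma \ref{lc} applied to $C_\eta$, the coefficients of $\vec ap+\Delta'$ are at most $1$. So $(C',C'_k+\vec ap+\Delta')$ is lc. By \eqref{eq:deg}, Theorem \ref{hassett} applies. It gives $C'\to C$, and we push $L'$ and $\Delta'$ forward.
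\end{proof}

The divisor $L$ need not be Cartier at the nodes. Let $\cC\to C$ be the smooth stack with chart $[\{ww'=\pi\}/\bmu_e]$ at each node $uu'=\pi^e$. Let $\cY\to\cC$ be the Weierstrass model of $(L,A,B)$.

\begin{Def}
The \emph{Weierstrass limit} is the coarse space $f\colon Y\to C$ of $\cY\to\cC$. We put $H=K_Y+sS+\vec aF$.
\end{Def}

The maps $\cC\to C$ and $\cY\to Y$ are isomorphisms in codimension one, so \eqref{eq:K} and \eqref{eq:split} hold for $Y\to C$. We also have the following properties.
\begin{itemize}
\item $(Y,Y_k+sS+\vec aF)$ is lc, by Lemma \ref{lc} on the charts of $\cC$.
\item The fibers of $f$ are irreducible curves, and $S\cong C$ is $\QQ$-Cartier and $f$-ample.
\item The cuspidal cubics lie over $\Delta$, so none lies over a node or a generic point of $C_k$.
\item $M=S+f^*L$ is semiample. Indeed, the section $x$ of $2M$ has no zeros on $S$, and $L\sim_\QQ\Delta$ is semiample by Lemma \ref{zariski}.
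\end{itemize}

\subsection{Lowering the weight of $\Delta$}\label{sub:chain}
For $0\le t\le s$ put
\[
D(t)=K_C+\vec ap+(1-t)L\ \sim_\QQ\ K_C+\vec ap+(1-t)\Delta .
\]
These divisors have positive degree on $C_\eta$ by \eqref{eq:deg}, the divisor $D(0)$ is ample, and
\begin{equation}\label{eq:H}
H=f^*D(t)+tM+(s-t)S .
\end{equation}

We define rational numbers $0=t_0<\dots<t_r=s$ and contractions $c_j\colon C\to C^{(j)}$ with $c_{j*}D(t_j)$ ample, starting from $c_0=\mathrm{id}$. If $t_j<s$, let $t_{j+1}$ be the largest $t\le s$ for which $c_{j*}D(t)$ is nef. Let $C^{(j)}\to C^{(j+1)}$ be given by Theorem \ref{hassett} for the boundary $c_{j*}(\vec ap+(1-t_{j+1})\Delta)$. Every step but the last must contract a component, so the process ends.

Suppose that $t_{j+1}<1$, which holds at every step except possibly the last. Let $G$ be a component contracted by $C^{(j)}\to C^{(j+1)}$. The degree of $c_{j*}D(t)$ on $G$ drops to zero at $t_{j+1}$. So $\ell=c_{j*}\Delta\cdot G$ is positive, and the canonical divisor is negative on $G$. Since the total degree is positive, the contracted components do not fill the special fiber. They are therefore disjoint leaves, and they map to smooth points of $C^{(j+1)}_k$. If $a_J=\sum_{i\in J}a_i$ is the weight of the marked points on $G$, then
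\begin{equation}\label{eq:leaf}
a_J+(1-t_{j+1})\ell=1,\qquad \ell\in\tfrac1{12}\ZZ_{>0}.
\end{equation}

For $0\le j<r$ put
\[
\delta_j=t_{j+1}-t_j,\qquad L_j=c_j^*c_{j*}L,\qquad E_j=L_j-L=c_j^*c_{j*}\Delta-\Delta .
\]
By Lemma \ref{zariski}, $L_j$ is semiample. The divisor $E_j$ is effective. Its support is the whole exceptional locus of $c_j$, because $\ell>0$ at each contraction. For $t_j\le t\le t_{j+1}$, induction on $j$ gives
\begin{equation}\label{eq:E}
E(t):=D(t)-c_j^*c_{j*}D(t)=\delta_0E_0+\dots+\delta_{j-1}E_{j-1}+(t-t_j)E_j .
\end{equation}
Finally, $\overline D:=D(s)-E(s)$ is the pull-back of an ample divisor on $C^{(r)}$.

\subsection{The stable model}
Choose $m_0$ such that $m_0S$ and all the $m_0E_j$ are Cartier. Let $\mu\colon Z\to Y$ be the normalized blow-up of the product of the ideals
\[
\mathfrak a_j=\cO_Y(-m_0S)+\cO_Y(-m_0f^*E_j),\qquad 0\le j<r .
\]
It is an isomorphism away from the part of $S$ over the exceptional locus of $c_{r-1}$. We omit $\mu^*$ from the notation. Then $\mathfrak a_j\cO_Z=\cO_Z(-m_0N_j)$, where $N_j=\min(S,f^*E_j)$ is effective and $\mu$-exceptional, and $N_0=0$. Put
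\[
N=\sum_j\delta_jN_j,\qquad P=H-N,\qquad M_j=\max(M,f^*L_j)=M+f^*E_j-N_j .
\]
The next proposition says that $H=P+N$ is a Zariski decomposition.

\begin{Prop}\label{key}
For sufficiently divisible $m$ we have $H^0(Z,mP)=H^0(Y,mH)$. Moreover
\begin{equation}\label{eq:P}
P=f^*\overline D+\sum_j\delta_jM_j ,
\end{equation}
and every summand is semiample.
\end{Prop}
\begin{proof}
By \eqref{eq:split}, $H^0(Y,mH)$ is spanned by sections $\varphi b_\nu$, where $t=\nu/m\le s$ and $\varphi\in H^0(C,mD(t))$. Say $t_j\le t\le t_{j+1}$. Applying $c_j^*c_{j*}$ to the effective divisor $\dv\varphi+mD(t)$ gives $\dv\varphi+mD(t)\ge mE(t)$. Also $\dv b_\nu+\nu M\ge0$. So \eqref{eq:H} gives, on $Z$,
\[
\tfrac1m\dv(\varphi b_\nu)+H\ \ge\ f^*E(t)+(s-t)S .
\]
By \eqref{eq:E}, the right side equals $\sum_j(\delta_j'f^*E_j+\delta_j''S)$, where $\delta'_j$ and $\delta_j''$ are the lengths of the parts of $[t_j,t_{j+1}]$ below and above $t$. So it is at least $N$. This proves the first claim.

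Formula \eqref{eq:P} follows from \eqref{eq:H} and \eqref{eq:E} at $t=s$. We know that $\overline D$, $M$ and $L_j$ are semiample. For divisible $m$, the line bundle $\cO_Z(mM_j)$ is the sum of its subsheaves $\cO_Z(mM)$ and $\cO_Z(mf^*L_j)$, because $\mathfrak a_j\cO_Z$ is invertible. Both subsheaves are globally generated, so $M_j$ is semiample.
\end{proof}

Let $\phi\colon Z\to X$ be the morphism with $\phi_*\cO_Z=\cO_X$ defined by $P$.

\begin{Teo}\label{stable}
The pair $(X,sS+\vec aF)$ is the stable family extending $(X_\eta,sS+\vec aF)$. Moreover:
\begin{enumerate}
\item $Y\dashrightarrow X$ is an open immersion on $Y\smallsetminus S$, and its inverse contracts no divisor;
\item $c_r\circ f$ induces a morphism $h\colon X\to C^{(r)}$, which maps $S$ isomorphically onto $C^{(r)}$;
\item if $D(s)$ is ample, then $X=Y$ and $h=f$.
\end{enumerate}
\end{Teo}
\begin{proof}
On the generic fiber $P=H$ is ample, so $X$ extends $X_\eta$. For small $0<\epsilon\le\delta_0$, the divisor $f^*D(0)+\epsilon S$ is ample on $Y$. The difference between $P$ and this divisor is $(s-\epsilon)S-N$. It is supported on $\mu^{-1}(S)$, and it is effective because $N_0=0$ and $N_j\le S$. So $\phi$ contracts no curve that meets $Y\smallsetminus S$, and it is an open immersion there.

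Let $E$ be a $\mu$-exceptional prime divisor. Then $H^0(Z,mP+E)\subseteq H^0(Y,mH)=H^0(Z,mP)$ for all divisible $m$. Since $P$ is the pull-back of an ample divisor on $X$, this forces $\phi_*\cO_Z(E)=\cO_X$. So $\phi$ contracts $E$, and (1) is proved. It follows that $\phi_*P=K_X+sS+\vec aF$. This divisor is therefore ample, and
\begin{equation}\label{eq:crepant}
\phi^*(K_X+X_k+sS+\vec aF)=\mu^*(K_Y+Y_k+sS+\vec aF)-N .
\end{equation}
As $N\ge0$, the pair $(X,X_k+sS+\vec aF)$ is lc. So the family is stable, by Theorem \ref{kollar}.

By \eqref{eq:P}, $f^*\overline D$ has degree zero on every curve contracted by $\phi$. So $c_rf\mu$ factors through $\phi$, which gives $h$. On $S\cong C$ the ideal $\mathfrak a_j$ restricts to the invertible ideal $\cO_C(-m_0E_j)$. So the section lifts to $\sigma\colon C\to Z$, with $\sigma^*N_j=E_j$. Then $\sigma^*M_j\sim_\QQ0$, and $\sigma^*P\sim_\QQ\overline D$. Hence $\phi\sigma$ factors through $C^{(r)}$. The resulting morphism $C^{(r)}\to X$ is a section of $h$ with image $S$, which proves (2).

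If $D(s)$ is ample, then $r=1$, $C^{(1)}=C$ and $Z=Y$. The divisor $H=f^*D(s)+sM$ is ample, since $M$ is semiample and $f$-ample. This proves (3).
\end{proof}

\subsection{The special fiber}
By Theorem \ref{stable}(1), the components of $X_k$ correspond to those of $C_k$. For a component $G$ of $C_k$, let $t_G$ be the first $t_j$ for which $c_j$ contracts $G$, and let $t_G=s$ if there is none. Let $Y_G$ be the coarse space of the restriction of $\cY$ to the normalization of the corresponding component of $\cC_k$. It is a surface as in Subsection \ref{sub:elliptic}, with $Q$ the preimage of the nodes of $C_k$.

Let $Q'\subseteq Q$ be the set of nodes $q$ at which $G$ meets a component $G_q$ with $t_q:=t_{G_q}<t_G$. At time $t_q$, the image of $G_q$ is contracted as a leaf. Let $T_q\subset C_k$ be the preimage of this leaf, $\ell_q=L\cdot T_q>0$, and $a_q$ the weight of the marked points on $T_q$. By \eqref{eq:leaf},
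\begin{equation}\label{eq:aq}
a_q=1-(1-t_q)\ell_q<1 .
\end{equation}

\begin{Cor}\label{boundary}
Let $\widetilde Y_G$ be the elliptic surface obtained from $Y_G$ by the blow-up of slope $\ell_q$ at each $q\in Q'$. Let $X_G$ be obtained from $\widetilde Y_G$ by contracting the section if $c_r(G)$ is a point, and let $X_G=\widetilde Y_G$ otherwise. Then there is a finite surjection $\coprod_GX_G\to X_k$. For each node of $C_k$, it glues the two twisted curves over that node. It is an isomorphism away from the images of these curves. The divisor $\vec aF_k$ consists of the marked fibers or pseudofibers, and of the curves $\Lambda_q$ with weight $a_q$.
\end{Cor}
\begin{proof}
\emph{Step 1: $\widetilde Y_G$ exists and maps to $Z$.} Let $t_j<t_G$. The connected components of the support of $E_j$ that meet $G$ are the $T_q$ with $t_q\le t_j$. Let $E'$ be the part of $E_j$ on one such $T_q$. From $(L+E')\cdot T_q=L_j\cdot T_q=0$ and $E'\cdot C_k=0$ we get $E'\cdot G=\ell_q$. Thus
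\begin{equation}\label{eq:EG}
E_j|_G=\sum_{t_q\le t_j}\ell_q\,q .
\end{equation}
Since $c_j(T_q)$ is a smooth point, $L_j$ is Cartier near $q$. So $S-f^*E_j=M-f^*L_j$ is principal near the point of $S$ over $q$. A local equation for it restricts on $Y_G$ to an invariant function of the form $\zeta=z/w^{e\ell_q}$. Hence the blow-up of slope $\ell_q$ is defined.

For $t_j<t_G$, the ideal $\mathfrak a_j$ restricts on $Y_G$ to $(z^{m_0},w^{m_0e\ell_q})$ at these points, and to the unit ideal elsewhere. For $t_j\ge t_G$ it restricts to $\cO(-m_0S)$, because $G$ lies in the support of $E_j$. So all the $\mathfrak a_j$ become invertible on $\widetilde Y_G$. This surface is normal along the preimage of $S$, so it maps to $Z$, and
\begin{equation}\label{eq:NG}
N_j|_{\widetilde Y_G}=
\begin{cases}
\sum_{t_q\le t_j}\ell_q\Lambda_q&\text{if }t_j<t_G,\\[2pt]
\widetilde S+\sum_{q\in Q'}\ell_q\Lambda_q\quad(\text{the pull-back of }S)&\text{if }t_j\ge t_G .
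\end{cases}
\end{equation}

\emph{Step 2: the contracted curves.} By Theorem \ref{stable}(1), the map $\widetilde Y_G\to X$ can contract only $\widetilde S$ and the $\Lambda_q$. By \eqref{eq:NG} and \eqref{eq:Lambda},
\[
P\cdot\Lambda_q=-N\cdot\Lambda_q=t_G-t_q>0 .
\]
Next, $M_j\cdot\widetilde S=0$ for all $j$. For $t_j<t_G$ this follows from $M|_S\sim0$, \eqref{eq:EG} and \eqref{eq:NG}. For $t_j\ge t_G$, the divisor $M_j$ restricts to $f^*L_j$, and $L_j\cdot G=0$. So $P\cdot\widetilde S=\overline D\cdot G$, which vanishes exactly when $c_r(G)$ is a point. Hence $X_G$ is the Stein factorization of $\widetilde Y_G\to X$, and $\coprod X_G\to X_k$ is finite and birational.

\emph{Step 3: the gluing.} Over $Y_k\smallsetminus S$ the gluing is as stated, by the construction of $Y$. The only curves of $X_k$ outside this open set are the components of $S_k$ and the images of the $\Lambda_q$. The surface $X_k$ is generically smooth along $S_k$, which is part of the boundary of a stable pair.

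It remains to find the coefficient of $\Lambda_q$ in the sum of the conductor and the boundary. At the point of $S$ over $q$, a generator of $m(K_Y+Y_k+sS+\vec aF)$ has as its residue on $Y_G$, up to a unit, the $m$-th power of
\[
z^{-s}\,\frac{du}{u}\wedge dz=u^{(1-s)\ell_q}\,\zeta^{-s}\,\frac{du}{u}\wedge d\zeta .
\]
By \eqref{eq:crepant}, we obtain a generator for $X$ on multiplying by a local equation of $mN$. By \eqref{eq:NG}, $N|_{\widetilde Y_G}$ has coefficient $(s-t_q)\ell_q$ along $\Lambda_q$. So the coefficient we want is
\[
1-(1-s)\ell_q-(s-t_q)\ell_q=a_q ,
\]
which is less than $1$ by \eqref{eq:aq}. Hence $\Lambda_q$ is not in the conductor, and it has weight $a_q$ in the boundary.

Thus, away from the images of the twisted curves, $\coprod X_G\to X_k$ is an isomorphism in codimension one. It is then an isomorphism there, because it is finite, its source is reduced, and $X_k$ is $S_2$.
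\end{proof}

By adjunction, each $X_G$ is a stable pair, with the boundary induced from $X_k$ and with weight $1$ on its twisted curves.

\begin{EG}
Let $n=0$ and $C_k=G\cup T$, where $G$ has genus at least $2$ and $T$ is a leaf with $\ell=L\cdot T>1$. For $s<1-1/\ell$ we have $X=Y$. For $s=1-1/\ell$ the section of $Y_T$ is contracted. For larger $s$, the surface $Y_G$ also acquires an intermediate component of self-intersection $-1/\ell$. This recovers the flip of La Nave \cite{LN}.
\end{EG}

\section{Chambers and reduction morphisms}\label{sec:walls}

We first read the walls off \eqref{eq:leaf}. Then we compare two moduli stacks through the graph of the change of weights.

\subsection{The chambers}
Let $\lambda$ be the degree of $L$ on the members of our family. For $J\subseteq\{1,\dots,n\}$ and $\ell\in\frac1{12}\ZZ$ with $0<\ell\le\max(1,\lambda)$, put
\[
\tau_{J,\ell}=1-\frac{1-a_J}{\ell}.
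\]
These are finitely many affine functions of the weights, and $\tau_{J,1}=a_J$.

\begin{Def}\label{def:chamber}
The \emph{walls} are the hyperplanes on which two distinct functions among $0$, $1$, $s$ and the $\tau_{J,\ell}$ agree. Two admissible vectors lie in the same \emph{chamber} if they order these functions in the same way, ties included.
\end{Def}

So we allow chambers of every dimension, not only open ones. We do not claim that every wall is needed.

\begin{Prop}\label{same}
Let $I$ and $I'$ lie in the same chamber, and let $X_\eta$ be a Weierstrass fibration that is stable for both. Then, after a finite extension, the two stable families have the same total space $X$.
\end{Prop}
\begin{proof}
The same weights vanish for $I$ and $I'$, since $a_i=\tau_{\{i\},1}$. Take $(C,L,\Delta)$ as in Proposition \ref{base} for $I$. At a smooth point of $C_k$, log canonicity is an inequality $a_J+\ell\le1$. It reads $\tau_{J,\ell}\le0$ if $\ell>0$, and $\tau_{J,1}\le1$ if $\ell=0$. So it also holds for $I'$.

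Now consider the degree of $c_{j*}D(t)$, for $t\le s$, on a component $G$ of $C^{(j)}_k$ that carries the marked points $J$ and has $c_{j*}\Delta\cdot G=\ell$. If $G$ is the whole fiber, it is positive by \eqref{eq:deg}. If $G$ is a leaf, it is $\ell(\tau_{J,\ell}-t)$ when $\ell>0$, and $\tau_{J,1}-1$ when $\ell=0$. Otherwise it is the sum of the nonnegative terms $K\cdot G$, $a_J$ and $(1-t)\ell$. Its vanishing then depends only on which weights are zero and on whether $t=1$.

It follows that $D(0)$ is ample for $I'$ too. By induction on $j$, the vectors $I$ and $I'$ produce the same contractions $c_1,\dots,c_r$. Hence they produce the same $Y$, $Z$ and $M_j$. By \eqref{eq:P}, $\phi$ contracts a curve if and only if $c_rf\mu$ contracts it and every $M_j$ has degree zero on it. This condition is the same for $I$ and $I'$.
\end{proof}

\subsection{The morphisms}

\begin{proof}[Proof of Theorem \ref{T3}]
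In both cases, changing the weights over $U$ gives a morphism $U\to\cM_{I'}$. It dominates the closure of the image of $V$, so it lifts to $\cW_{I'}$. The graph $U\to\cW_I\times\cW_{I'}$ is representable, separated and quasi-finite. By Zariski's main theorem \cite[Th\'eor\`eme 16.5]{LMB}, it is a dense open immersion of $U$ into a normal stack $\Gamma$, followed by a finite representable morphism. The projection $\gamma\colon\Gamma\to\cW_I$ is proper and birational. We show that it is representable and quasi-finite. It is then an isomorphism, and the other projection gives a morphism $\cW_I\to\cW_{I'}$. Let $\sX$ and $\sX'$ be the two stable families over $\Gamma$.

(1) For sufficiently divisible $m$, let $\cV_m$ and $\cV_m'$ be the push-forwards to $\Gamma$ of their $m$-th relative log canonical sheaves. These are vector bundles, they commute with base change, and they embed the fibers. Over $U$ we have $\cV'_m\subseteq\cV_m$, since $I'\le I$. We claim that this makes $\cV_m'$ a subbundle of $\cV_m$ on all of $\Gamma$.

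Given an arc in $\Gamma$, let $Y$ be its Weierstrass limit for $I$, and let $H'\le H$ be the log canonical divisors for $I'$ and $I$. Both weights give lc pairs on $Y$. By Lemma \ref{lattice}, the two bundles pull back to $H^0(Y,mH')\subseteq H^0(Y,mH)$. The quotient has no $\pi$-torsion, because $H-H'$ is horizontal. So along every arc the inclusion is regular, and injective at the closed point. As $\Gamma$ is normal, the claim follows.

Take an automorphism of a $k$-point of $\Gamma$ with trivial image in $\cW_I$. It acts trivially on the fiber of $\cV_m$, hence on the fiber of $\cV'_m$, hence on the fiber of $\sX'$. So it is trivial, and $\gamma$ is representable.

Suppose that a fiber of $\gamma$ has positive dimension. Then some smooth projective curve $T$ maps to it, with $T\to\cM_{I'}$ nonconstant. The bundle $\cV_m|_T$ is trivial, so its subbundle $\cV_m'|_T$ has degree at most zero. This contradicts Theorem \ref{KP}. So $\gamma$ is quasi-finite, and we obtain $R_{I,I'}$.

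Finally, take an arc whose closed point lies in $\cW_I^\circ$. Then $X_k$ is irreducible, and so is $C_k$. By \eqref{eq:deg} and Theorem \ref{stable}(3), the same $Y$ is the stable model for both $I$ and $I'$. So $R_{I,I'}$ is the change of weights on all of $\cW_I^\circ$.

(2) On the charts of $\Gamma$, apply Lemma \ref{extend} to $\operatorname{Isom}(\sX,\sX')$ and the identity over $U$. By Proposition \ref{same}, the limits exist and respect the marked divisors. There are finitely many over each point, since stable pairs have finite automorphism groups. So $\sX\cong\sX'$ over $\Gamma$, compatibly with the marked divisors.

The image in $\cM_I$ of a point of $\Gamma$, or of an automorphism, therefore determines its image in $\cM_{I'}$. So $\gamma$ is quasi-finite and representable. Exchanging $I$ and $I'$, we get morphisms in both directions. They identify the universal families and are generically inverse to each other, so they are inverse to each other.
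\end{proof}

\begin{Remark}
For $I'\le I$, the curve of Proposition \ref{base} for $I'$ is obtained from the one for $I$ by Theorem \ref{hassett}. All our contractions are decided by degrees. So the dual graph of $C_k$, labelled with the genera, the marked points and the numbers $L\cdot G$, determines which components survive under $R_{I,I'}$, which are pseudoelliptic, and the slopes of the intermediate fibers. This graph takes the place of the refined numerical data of \cite[Theorem 1.4]{Inc}.
\end{Remark}

\section{The universal curve and small weights}\label{sec:curve}

It remains to put the morphisms $h$ of Theorem \ref{stable} in a family, and to see what happens when $s$ is small.

\subsection{The universal curve}

\begin{proof}[Proof of Theorem \ref{T1}]
We saw in Section \ref{sec:moduli} that $\cW_I$ is proper and Deligne--Mumford. Let $T$ be a connected affine \'etale chart of it. Let $\cH\to T$ parametrize pairs $(\Sigma,h)$, where $\Sigma$ is a nodal curve in a fiber of $\sX_I$ and $h$ is a retraction of that fiber onto $\Sigma$. By the theory of Hilbert and Hom schemes, $\cH$ is a disjoint union of quasi-projective $T$-schemes. Over $U$, the section and the fibration define a section of $\cH$. By Theorem \ref{stable}(2), it has a limit along every arc.

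We check the second hypothesis of Lemma \ref{extend}. Let $(X,sS+\vec aF)$ be the pair over a point of $T$. All the limits over this point have the same curve $\Sigma$, namely the support of $S$. A complete integral curve $\Upsilon$ of limits gives a morphism $\Upsilon\times X\to\Sigma$. Pull back an ample line bundle from $\Sigma$. Its degree on $\Upsilon\times\{x\}$ does not depend on $x$, since $X$ is connected, and it is zero for $x\in\Sigma$. So every $\Upsilon\times\{x\}$ is contracted. As $X$ is reduced, all the retractions in $\Upsilon$ coincide, which is absurd.

The section therefore extends over each chart, and the extensions glue to $\sC_I$ and $h\colon\sX_I\to\sC_I$. Along an arc they pull back to $C^{(r)}$ and the morphism of Theorem \ref{stable}. Every $k$-point is reached by an arc, so (1), (2) and (3) follow from Theorem \ref{stable} and Corollary \ref{boundary}.

At a point of $\cW_I^\circ$ the surface $X_k$ has no double curve, so $C_k$ is smooth. Then $X=Y$ and $h=f$, by \eqref{eq:deg} and Theorem \ref{stable}(3). So $X_k$ is a minimal Weierstrass fibration, and $h$ is its fibration.
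\end{proof}

\subsection{Weights with no pseudoelliptic surfaces}

\begin{proof}[Proof of Theorem \ref{T2}]
Take any arc, and suppose that $D(s)$ is not ample. Then $c_1$ contracts a component, at a time $0<t_1\le s<1$. By \eqref{eq:leaf}, $t_1\ell=a_J+\ell-1$ is a positive multiple of $1/d$, while $(1-t_1)\ell\le1$. Hence $t_1/(1-t_1)\ge1/d$, that is, $t_1\ge1/(d+1)>s$. This is a contradiction.

So $D(s)$ is ample. By Theorem \ref{stable}(3), the stable model is the Weierstrass limit $f\colon Y\to C$. Its fibers are Weierstrass cubics or finite quotients of them, so they are irreducible curves.
\end{proof}

\end{document}
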